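\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage{tikz-cd}
\usepackage[breaklinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\str}{star}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{thmM}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The epimorphism theorem for GKM$_3$ graphs]{A short proof of the epimorphism theorem for extensions of GKM$_3$ graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertsches and Solomadin proved that if the GKM graph of a GKM$_3$ manifold is extended to a larger torus, then the equivariant cohomology of the extended graph is a free module which surjects onto that of the manifold. We give a short algebraic proof, over the rationals and over the integers, that uses neither the Atiyah--Bredon--Franz--Puppe sequence nor the topology of the orbit space. It applies to every abstract GKM$_3$ graph with free equivariant cohomology. The description of the equivariant cohomology as a face ring quotient follows.
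\end{abstract}

\maketitle

\section{Introduction}

Let a torus $T$ act on a closed manifold $M$ with vanishing odd cohomology, and let $K\subset T$ be a subtorus. By the Leray--Hirsch theorem, $H^*_T(M;\Q)$ is free over $H^*(BT;\Q)$, and a basis of it restricts to a basis of $H^*_K(M;\Q)$. The equivariant cohomology of a GKM action is determined by a labeled graph~\cite{GKM}, so one can ask whether the same holds when only the graph, and not the action, is extended from $K$ to $T$. Goertsches and Solomadin~\cite{GS26} showed that this fails for the flag manifold $\mathrm{SU}(3)/T^2$, but holds whenever any three weights at a fixed point are linearly independent. (Throughout, cohomology has coefficients in $\Bbbk=\Q$ or $\Z$. The terminology is recalled in Section~\ref{sec:prelim}.)

\begin{thmM}[{\cite[Theorem~1]{GS26}}]\label{thmM:epi}
Let $M$ be a GKM$_3$ $K$-manifold over $\Bbbk$, with connected stabilizers if $\Bbbk=\Z$. Let $\Gamma_T$ be an extension of its GKM graph $\Gamma_K$, with epimorphism $p\colon H^*(BT)\to H^*(BK)$. Then $H^*_T(\Gamma_T)$ is a free $H^*(BT)$-module, and
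\[
p_*\colon H^*_T(\Gamma_T)\longrightarrow H^*_K(\Gamma_K)\cong H^*_K(M)
\]
is surjective with kernel $\ker p\cdot H^*_T(\Gamma_T)$.
\end{thmM}

The proof in~\cite{GS26} rests on the exactness of the Atiyah--Bredon--Franz--Puppe sequence of $M$~\cite{At,Br,FP} one step beyond its Chang--Skjelbred part. That portion of the sequence is identified with a complex built from the graph, by means of acyclicity theorems for the faces of $M/K$~\cite{AM,AMS}, a comparison of face posets, and a choice of incidence signs. Exactness is then transferred to $\Gamma_T$ by a diagram chase. The proof in this note needs none of these steps. The manifold serves only to guarantee the hypotheses of the following combinatorial statement.

\begin{thmM}\label{thmM:basis}
Let $\Gamma_K$ be an abstract GKM graph in which the labels of any at most three distinct edges at a vertex are part of a $\Bbbk$-basis of $H^2(BK)$. Suppose that $H^*_K(\Gamma_K)$ has a homogeneous $H^*(BK)$-basis $\eta_1,\dots,\eta_m$. Then, for every extension $\Gamma_T$, the module $H^*_T(\Gamma_T)$ has a homogeneous $H^*(BT)$-basis $\omega_1,\dots,\omega_m$ with $p_*\omega_j=\eta_j$.
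\end{thmM}

The idea is to write graph cohomology as the kernel of a matrix and to look at the cokernel. If $H^*(BK)=H^*(BT)/(x)$, one has to show that $x$ is not a zero divisor on the cokernel for $\Gamma_T$. Freeness gives the cokernel for $\Gamma_K$ a free resolution of length two. Because of this, it is enough to check the claim at prime ideals that contain at most two labels at each vertex. At such a prime the graph reduces to disjoint paths and cycles, and the cokernel can be read off.

As in~\cite{GS26}, Theorem~\ref{thmM:epi} yields generators and relations for $H^*_K(M)$. (The face ring $\Bbbk[S(\Gamma_K)]$ is defined in Section~\ref{sec:face}.)

\begin{thmM}[{cf.\ \cite[Theorem~2]{GS26}}]\label{thmM:quot}
In Theorem~\ref{thmM:epi}, suppose that $\Gamma_T$ is a torus graph. Then $H^*_K(M)\cong\Bbbk[S(\Gamma_K)]/I$ as rings, where the ideal $I$ corresponds to $\ker p\cdot H^*_T(\Gamma_T)$ and is generated in degree~$2$.
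\end{thmM}

By~\cite[Theorems~2--4]{GS25}, an extension to a torus graph exists for every GKM$_4$ manifold that is Hamiltonian or has complexity one. (In complexity one, \cite{GS25} assumes $H^{odd}(M;\Z)=0$.) We use this existence result as it stands, as does~\cite{GS26}.

Several ingredients are borrowed. The reduction to codimension one and the lifting of a basis in Section~\ref{sec:proof} follow~\cite{GS26}, and Lemma~\ref{lm:sign} condenses an argument given there. The matrix~\eqref{eq:D} is the one used by Billera and Rose for splines~\cite{BR91}, and localizing at a prime to simplify the graph is a standard device in that subject~\cite{BR92,DiP}. Depth estimates such as Lemma~\ref{lm:three} go back to Atiyah~\cite{At} in equivariant cohomology; for an application to abstract GKM graphs see~\cite[Remark~4.2]{GKZ}. Finally, Theorem~\ref{thmM:basis} is analogous to Yoshinaga's criterion for hyperplane arrangements~\cite{Yo}, where freeness also follows from freeness of a restriction together with a local condition. What this note adds is the argument of Section~\ref{sec:coker}.

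\section{Preliminaries}\label{sec:prelim}

\subsection{GKM graphs and extensions}

Let $(V,E)$ be a finite connected $n$-valent graph without loops, possibly with multiple edges. Each edge occurs in $E$ with both orientations $e$ and $\overline e$. We write $i(e)$ and $t(e)$ for the initial and terminal vertex of $e$, and $\str v=\{e\in E\mid i(e)=v\}$ for the set of \emph{edges at} $v$.

\begin{defn}[\cite{GZ}]
An \emph{(abstract) GKM graph} $\Gamma_T$ consists of such a graph, bijections $\nabla_e\colon\str i(e)\to\str t(e)$ with $\nabla_ee=\overline e$ and $\nabla_{\overline e}=\nabla_e^{-1}$, and \emph{labels} $\alpha_T(e)=\alpha_T(\overline e)\in H^2(BT;\Z)/\{\pm1\}$, such that
\begin{equation}\label{eq:cong}
\alpha_T(\nabla_ee')\in\pm\alpha_T(e')+\Z\,\alpha_T(e)\qquad\text{for all } e,e'\in\str v,\ v\in V.
\end{equation}
Its \emph{equivariant cohomology} is the graded $H^*(BT)$-algebra
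\[
H^*_T(\Gamma_T)=\{f\colon V\to H^*(BT)\mid \alpha_T(e)\text{ divides }f(t(e))-f(i(e))\text{ for all }e\in E\}.
\]
\end{defn}

This algebra does not depend on the signs of the labels, so signed GKM graphs are covered as well.

Let $K\subset T$ be a subtorus and $p\colon H^*(BT)\to H^*(BK)$ the restriction. Then $\Gamma_T$ is an \emph{extension} of $\Gamma_K$ if the two have the same graph and the same $\nabla$, and $\alpha_K=p\circ\alpha_T$~\cite{Ku}. In this case $p_*f=p\circ f$ defines a map $p_*\colon H^*_T(\Gamma_T)\to H^*_K(\Gamma_K)$. We fix a representative in $H^2(BT;\Z)$ of the label of each unoriented edge, and use its image under $p$ as the representative for $\Gamma_K$.

We say that $\Gamma_K$ is \emph{GKM$_3$ over $\Bbbk$} if the labels of any at most three distinct edges at a vertex are part of a $\Bbbk$-basis of $H^2(BK)$. For $\Bbbk=\Q$ this is the usual GKM$_3$ condition. Lifts of a basis of $H^2(BK)$, together with a basis of $\ker p\cap H^2(BT)$, form a basis of $H^2(BT)$. Hence the condition passes from $\Gamma_K$ to its extensions.

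\subsection{GKM manifolds}

A \emph{GKM $K$-manifold over $\Bbbk$} is a closed, connected, orientable manifold $M^{2n}$ with $H^{odd}(M)=0$ and an effective $K$-action, such that $M^K$ is finite and nonempty and the orbits of dimension at most one form a finite union of $2$-spheres. The fixed points, the spheres and the isotropy weights are the vertices, edges and labels of a GKM graph $\Gamma_K$. One calls $M$ \emph{GKM$_j$} if any at most $j$ of the weights at a fixed point are linearly independent.

We need only the basic theorem of GKM theory, whose isomorphism already appears in the statement of Theorem~\ref{thmM:epi}.

\begin{thm}[{\cite{CS,GKM}, \cite[Lemma~2.1]{MP}; for $\Bbbk=\Z$ see also~\cite{FP}}]\label{thm:gkm}
Let $M$ be a GKM $K$-manifold over $\Bbbk$, with connected stabilizers if $\Bbbk=\Z$. Then $H^*_K(M)$ has a finite homogeneous $H^*(BK)$-basis, and restriction to the fixed points is an isomorphism $H^*_K(M)\cong H^*_K(\Gamma_K)$.
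\end{thm}

\begin{lm}\label{lm:summand}
For $M$ as in Theorem~\ref{thmM:epi}, the graph $\Gamma_K$ is GKM$_3$ over $\Bbbk$.
\end{lm}

\begin{proof}
Only $\Bbbk=\Z$ needs an argument. Take at most three weights at a fixed point, and a tangent vector whose nonzero components lie exactly in the corresponding summands. Its stabilizer is the common kernel of these weights, and it is connected by the slice theorem. So the character group of this stabilizer, which is the quotient of $H^2(BK;\Z)$ by the weights, is torsion-free. Being linearly independent, the weights are therefore part of a basis.
\end{proof}

\section{The cokernel of the GKM relations}\label{sec:coker}

In this section $\Gamma_K$ is GKM$_3$ over $\Bbbk$, the module $H^*_K(\Gamma_K)$ is free, and $\Gamma_T$ is an extension with $\dim T=\dim K+1$. Put $R_T=H^*(BT)$ and $R_K=H^*(BK)=R_T/(x)$, where $x$ generates $\ker p\cap H^2(BT)$.

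Let $E^+\subset E$ contain one orientation of each edge. Define
\begin{equation}\label{eq:D}
D_T\colon R_T^{V}\oplus R_T^{E^+}\to R_T^{E^+},\qquad D_T(f,g)(e)=f(t(e))-f(i(e))-\alpha_T(e)g(e),
\end{equation}
and let $N_T$ be its cokernel. The labels are nonzero, so $(f,g)\mapsto f$ identifies $\ker D_T$ with $H^*_T(\Gamma_T)$. Define $D_K$ and $N_K$ in the same way. Then $D_K$ is the reduction of $D_T$ modulo $x$, and so $N_K=N_T/xN_T$.

\begin{lm}\label{lm:three}
No nonzero element of $N_K$ is annihilated by the labels of three distinct edges at a vertex.
\end{lm}

\begin{proof}
Such labels $a,b,c$ can be taken as three of the variables of the polynomial ring $R_K$. Their Koszul complex is then a free resolution of $R_K/(a,b,c)$, whence
\[
\{u\in N_K\mid au=bu=cu=0\}\cong\Tor_3^{R_K}\bigl(R_K/(a,b,c),N_K\bigr).
\]
The right-hand side vanishes, because
\[
0\longrightarrow H^*_K(\Gamma_K)\longrightarrow R_K^{V}\oplus R_K^{E^+}\xrightarrow{\ D_K\ }R_K^{E^+}\longrightarrow N_K\longrightarrow0
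\]
is a free resolution of length two.
\end{proof}

\begin{lm}\label{lm:two}
Let $\fp\subset R_T$ be a prime ideal containing the labels of at most two edges at each vertex. Then multiplication by $x$ is injective on the localization $(N_T)_\fp$.
\end{lm}

\begin{proof}
By~\eqref{eq:D}, the module $N_T$ has generators $[e]=-[\overline e]$, $e\in E$, and defining relations
\[
\alpha_T(e)[e]=0\quad(e\in E),\qquad\sum_{e\in\str v}[e]=0\quad(v\in V).
\]
Localize at $\fp$. If $\alpha_T(e)\notin\fp$, the first relation becomes $[e]=0$, and we delete $e$. The remaining edges form a disjoint union of paths and cycles. On a path, the vertex relations kill all generators, one after another from one end. On a cycle $C$ with consecutive edges $e_1,\dots,e_l$, they say that $[e_1]=\dots=[e_l]$. Thus
\[
(N_T)_\fp\cong\bigoplus_C\,(R_T/I_C)_\fp,\qquad I_C=\bigl(\alpha_T(e_1),\dots,\alpha_T(e_l)\bigr).
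\]

For $1<j<l$, the edge $\nabla_{e_j}\overline e_{j-1}$ starts at $t(e_j)$, differs from $\overline e_j$, and has its label in $\fp$ by~\eqref{eq:cong}. So it is $e_{j+1}$, and~\eqref{eq:cong} gives $\alpha_T(e_{j+1})\in(\alpha_T(e_{j-1}),\alpha_T(e_j))$. Hence $I_C=(\alpha_T(e_1),\alpha_T(e_2))$. Since $\alpha_K(e_1),\alpha_K(e_2)$ are part of a basis of $H^2(BK)$, the elements $\alpha_T(e_1),\alpha_T(e_2),x$ are part of a basis of $H^2(BT)$. Therefore $R_T/I_C$ is a polynomial ring with $x$ as one of its variables. So $x$ acts injectively on it, and on its localizations.
\end{proof}

\begin{pr}\label{pr:regular}
Multiplication by $x$ is injective on $N_T$.
\end{pr}

\begin{proof}
Let $L\subset N_T$ be the submodule of elements annihilated by a power of $x$, and suppose that $L\neq0$. As $L$ is finitely generated, $x$ is nilpotent on $L$, so $L/xL\neq0$. Since $xw\in L$ implies $w\in L$, we have $L\cap xN_T=xL$. Thus $L/xL$ is a submodule of $N_T/xN_T=N_K$.

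Like every nonzero module over a Noetherian ring, $L/xL$ contains an element $u$ whose annihilator is a prime ideal $\fp\subset R_T$~\cite[Theorem~6.1]{Ma}. By Lemma~\ref{lm:three}, $\fp$ contains the labels of at most two edges at each vertex. By Lemma~\ref{lm:two}, $x$ acts injectively on $L_\fp\subset(N_T)_\fp$. It also acts nilpotently, so $L_\fp=0$. But then $u$ is annihilated by an element outside $\fp$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thmM:epi} and~\ref{thmM:basis}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thmM:basis}]
Choose tori $K=T_0\subset\dots\subset T_r=T$, each of codimension one in the next, and restrict the labels of $\Gamma_T$ to them. This gives a chain of extensions, all GKM$_3$ over $\Bbbk$. The conclusion of the theorem for one step supplies the basis required for the next. So we may assume that we are in the setting of Section~\ref{sec:coker}.

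The snake lemma, applied to the diagram
\[
\begin{tikzcd}
0\ar[r]&R_T^V\oplus R_T^{E^+}\ar[r,"x"]\ar[d,"D_T"]&R_T^V\oplus R_T^{E^+}\ar[r,"p"]\ar[d,"D_T"]&R_K^V\oplus R_K^{E^+}\ar[r]\ar[d,"D_K"]&0\\
0\ar[r]&R_T^{E^+}\ar[r,"x"]&R_T^{E^+}\ar[r,"p"]&R_K^{E^+}\ar[r]&0,
\end{tikzcd}
\]
gives the exact sequence
\[
0\longrightarrow H^*_T(\Gamma_T)\xrightarrow{\ x\ }H^*_T(\Gamma_T)\xrightarrow{\ p_*\ }H^*_K(\Gamma_K)\longrightarrow N_T\xrightarrow{\ x\ }N_T.
\]
The last map is injective by Proposition~\ref{pr:regular}. Hence $p_*$ is surjective, with kernel $xH^*_T(\Gamma_T)$.

Choose homogeneous $\omega_j$ with $p_*\omega_j=\eta_j$. Every homogeneous class $\omega$ can be written as $\sum r_j\omega_j+x\omega'$ with $\omega'$ homogeneous of smaller degree, so the $\omega_j$ generate by induction on the degree. If $\sum r_j\omega_j=0$, then applying $p_*$ shows that $x$ divides every $r_j$, and we may cancel $x$ from the relation. Repeating this, we find that the $r_j$ are divisible by all powers of $x$, so they vanish.
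\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmM:epi}]
By Theorem~\ref{thm:gkm} and Lemma~\ref{lm:summand}, Theorem~\ref{thmM:basis} applies. Thus $H^*_T(\Gamma_T)$ is free, and in the resulting bases $p_*$ is given by $\sum r_j\omega_j\mapsto\sum p(r_j)\eta_j$. This map is surjective, with kernel $\ker p\cdot H^*_T(\Gamma_T)$.
\end{proof}

\begin{rem}
Independence of three labels is used only in Lemma~\ref{lm:three}. This is the step that is unavailable for the counterexample of~\cite[Section~5]{GS26}, where the three labels at a vertex of $\Gamma_K$ lie in a lattice of rank two.
\end{rem}

\section{Proof of Theorem~\ref{thmM:quot}}\label{sec:face}

An $n$-valent GKM graph $\Gamma_T$ is a \emph{torus graph} if $\dim T=n$ and the labels span $\Lambda=H^2(BT;\Z)$. By~\eqref{eq:cong} and connectedness, the labels at each vertex then form a basis of $\Lambda$. (In~\cite{GS25} the span may have finite index. One then replaces $\Lambda$ by the span, which still surjects onto $H^2(BK;\Z)$ because the $K$-action is effective.)

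A \emph{face} is a nonempty connected subgraph that is invariant under $\nabla$ along its own edges. The poset $S(\Gamma_T)$ of faces depends only on the graph and $\nabla$, so $S(\Gamma_T)=S(\Gamma_K)$. Its \emph{face ring} $\Bbbk[S(\Gamma_T)]$ has a generator $\tau_F$ of degree $2(n-j)$ for each $j$-valent face $F$, subject to
\[
\tau_{\Gamma_T}=1,\qquad\tau_F\tau_G=\tau_{F\vee G}\sum_H\tau_H.
\]
Here $H$ runs over the components of $F\cap G$, and $F\vee G$ is the smallest face containing $F$ and $G$. The right-hand side is zero if $F\cap G=\varnothing$.

\begin{thm}[{\cite[Theorem~5.5]{MMP}}]\label{thm:mmp}
Suppose that the labels of a torus graph $\Gamma_T$ have representatives $\beta(e)=\pm\alpha_T(e)$, $e\in E$, such that $\beta(\nabla_ee')\in\beta(e')+\Z\beta(e)$ for all $e,e'$ at a common vertex. Then $H^*_T(\Gamma_T;\Z)\cong\Z[S(\Gamma_T)]$ as graded rings.
\end{thm}

Tensoring with $\Q$ gives the same statement for rational coefficients.

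\begin{lm}[{cf.\ \cite[Section~6]{GS26}}]\label{lm:sign}
Such representatives exist for every torus graph.
\end{lm}

\begin{proof}
For $e\in E$, let $W(e)\subset\Lambda$ be the span of the labels of the other edges at $i(e)$. Then $\Lambda/W(e)$ is infinite cyclic, generated by $\alpha_T(e)$. Fix a generator of $\Lambda/W$ for each sublattice $W$ that occurs, and let $\beta(e)=\pm\alpha_T(e)$ represent the generator of $\Lambda/W(e)$. For distinct $e,e'$ at a vertex we have $\alpha_T(e)\in W(e')$, and~\eqref{eq:cong} gives $W(\nabla_ee')=W(e')$. So $\beta(\nabla_ee')\equiv\beta(e')$ modulo $W(e')$, which forces the plus sign in $\beta(\nabla_ee')\in\pm\beta(e')+\Z\beta(e)$. For $e'=e$ the condition is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmM:quot}]
By Lemma~\ref{lm:sign} and Theorem~\ref{thm:mmp}, $H^*_T(\Gamma_T)\cong\Bbbk[S(\Gamma_K)]$. By Theorem~\ref{thmM:epi}, $H^*_K(M)$ is the quotient of this ring by the ideal generated by $\ker p$, and $\ker p$ is generated in degree~$2$.
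\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M.~F.~Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem{AM} A.~Ayzenberg and M.~Masuda, \emph{Orbit spaces of equivariantly formal torus actions of complexity one}, Transform. Groups (2023).

\bibitem{AMS} A.~Ayzenberg, M.~Masuda and G.~Solomadin, \emph{How is a graph not like a manifold?}, Sb. Math. 214 (2023); arXiv:2203.10641.

\bibitem{BR91} L.~J.~Billera and L.~L.~Rose, \emph{A dimension series for multivariate splines}, Discrete Comput. Geom. 6 (1991), 107--128.

\bibitem{BR92} L.~J.~Billera and L.~L.~Rose, \emph{Modules of piecewise polynomials and their freeness}, Math. Z. 209 (1992), 485--497.

\bibitem{Br} G.~E.~Bredon, \emph{The free part of a torus action and related numerical equalities}, Duke Math. J. 41 (1974), 843--854.

\bibitem{CS} T.~Chang and T.~Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. 100 (1974), 307--321.

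\bibitem{DiP} M.~DiPasquale, \emph{Associated primes of spline complexes}, arXiv:1410.6894.

\bibitem{FP} M.~Franz and V.~Puppe, \emph{Exact cohomology sequences with integral coefficients for torus actions}, Transform. Groups 12 (2007), 65--76.

\bibitem{GKZ} O.~Goertsches, P.~Konstantis and L.~Zoller, \emph{On orientability, Poincar\'e duality, and connectivity of GKM graphs}, arXiv:2608.26999.

\bibitem{GS25} O.~Goertsches and G.~Solomadin, \emph{Extensions of realizable Hamiltonian and complexity one GKM$_4$ graphs}, arXiv:2509.00392.

\bibitem{GS26} O.~Goertsches and G.~Solomadin, \emph{Equivariant cohomology epimorphisms and face ring quotients for Hamiltonian and complexity one GKM$_4$ manifolds}, arXiv:2604.13629.

\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

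\bibitem{GZ} V.~Guillemin and C.~Zara, \emph{1-skeleta, Betti numbers, and equivariant cohomology}, Duke Math. J. 107 (2001), 283--349.

\bibitem{Ku} S.~Kuroki, \emph{Upper bounds for the dimension of tori acting on GKM manifolds}, J. Math. Soc. Japan 71 (2019), 483--513.

\bibitem{MMP} H.~Maeda, M.~Masuda and T.~Panov, \emph{Torus graphs and simplicial posets}, Adv. Math. 212 (2007), 458--483.

\bibitem{MP} M.~Masuda and T.~Panov, \emph{On the cohomology of torus manifolds}, Osaka J. Math. 43 (2006), 711--746.

\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem{Yo} M.~Yoshinaga, \emph{Characterization of a free arrangement and conjecture of Edelman and Reiner}, Invent. Math. 157 (2004), 449--454.

\end{thebibliography}

\end{document}
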